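\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Rbar}{{\mathcal R}}
\newcommand{\Had}{{\mathcal H}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Lower bounds on maximal determinants\\
of binary matrices\\ via repeated bordering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $D(n)$ for the largest determinant of a $\{\pm1\}$-matrix of order~$n$,
and put $\Rbar(n) = D(n)/n^{n/2}$. Suppose that $n = h+d$, where $d \ge 0$ and
a Hadamard matrix of order $h$ exists. We give a short, self-contained proof
that
\[
\Rbar(n) \ge \left(\frac{2}{\pi e}\right)^{d/2},
\]
with strict inequality if $d>0$. Brent, Osborn and Smith proved this for
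$d \le 3$, and for sufficiently large $n$ with $d$ minimal, and conjectured
that it holds for all~$n$. Their theorem and their conjecture both follow from
the inequality
\[
D(m+1) > \left(\frac{2(m+1)}{\pi}\right)^{1/2} D(m)
\;\text{ for all }\; m \ge 1,
\]
which we obtain by adding one row and one column to an arbitrary
$\{\pm1\}$-matrix and computing one expectation. The same computation gives
their sharper asymptotic bound, with a smaller and explicit error term.
\end{abstract}

\section{Introduction}\label{sec:intro}

The maximal determinant problem asks for $D(n)$, the largest determinant of an
$n\times n$ matrix whose entries are $\pm1$. By Hadamard's
inequality~\cite{Hadamard}, the ratio $\Rbar(n) := D(n)/n^{n/2}$ is at most~$1$,
with equality exactly when there is a Hadamard matrix of order~$n$. For other
orders it is natural to write $n = h+d$, where $h$ is the largest Hadamard
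order not exceeding~$n$, and to bound $\Rbar(n)$ from below in terms of~$d$.
The Hadamard conjecture would give $d \le 3$; see~\cite{EKLO} for its present
status.

Clements and Lindstr\"om~\cite{CL65} showed that $\Rbar(n) > (3/4)^{n/2}$, and
the bound $\Rbar(n) \ge (4/(ne))^{d/2}$ follows from Brent and
Osborn~\cite[Theorem~9]{BO}. Bounds depending on $d$ alone, for $d>1$, were
first found by Brent, Osborn and Smith~\cite{BOS12,BOS}. In
\cite[Theorems~1 and~6]{BOS} they proved that
\begin{equation}\label{eq:main}
\Rbar(n) \ge \left(\frac{2}{\pi e}\right)^{d/2},
\;\text{ strictly if }\; d>0,
\end{equation}
provided that $d \le 3$ or $n \ge n_0$. They noted that $n_0 = 10^{45}$
suffices, and conjectured that $n_0=1$ does. They also obtained the asymptotic
refinement
\begin{equation}\label{eq:asymptotic}
\Rbar(n) \ge \left(\frac{2}{\pi e}\right)^{d/2}
 \exp\left(d\sqrt{\frac{\pi}{2h}} + O\left(\frac{d^{5/3}}{h^{2/3}}\right)\right).
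\end{equation}

Their method attaches $d$ rows and columns to a Hadamard matrix in a single
step, and then estimates the determinant of a random $d\times d$ Schur
complement. This takes an exact variance formula, the inequalities of Cantelli
and Hoeffding, a perturbation bound for determinants, and the estimate
$d = O(h^{1/6})$ that comes from Livinskyi's existence theorem for Hadamard
matrices~\cite{Livinskyi}. The journal version~\cite{BOS16} is shorter. It still
uses the variance and a perturbation bound, and for $d>3$ it
gives~\eqref{eq:main} only up to a factor $1 - d^2\sqrt{\pi/(2h)}$.

In this paper we prove \eqref{eq:main} for every $n$, and also
\eqref{eq:asymptotic}, without any of these tools. We attach one row and one
column at a time, and show that for every $m\ge1$
\begin{equation}\label{eq:step}
\Rbar(m+1) > \left(\frac{2}{\pi e}\right)^{1/2}\Rbar(m).
\end{equation}
The proof needs only the cofactor expansion of a determinant, linearity of
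expectation, and Wallis's product for~$\pi$.

The border that we use is an old one. The new column $b$ is random, and the
new row is given by the signs of $A^Tb$, where $A$ is the matrix being
bordered. This choice of signs is due to Brown and Spencer~\cite{BS} and
Best~\cite{Best} (see also~\cite[\S2.5]{AS}). For a Hadamard matrix $A$ it gives
the known case $d=1$ (see~\cite{FK} and~\cite[Theorem~17]{BO}), and it is the
basis of the construction in~\cite{BOS}. Our contribution is the observation
that \emph{$A$ need not be a Hadamard matrix}. For every $\{\pm1\}$-matrix $A$ of
order~$m$, this border multiplies the determinant, on average, by a factor
that depends only on~$m$. Hence the construction can be repeated. Bordering a
general matrix was already used in~\cite[Lemma~7]{BO}, but there the factor
gained at each step is~$2$, whereas ours is about $\sqrt{2m/\pi}$. We know of no
earlier statement of~\eqref{eq:step}.

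After fixing notation in \S\ref{sec:notation}, we prove two standard facts about
central binomial coefficients in \S\ref{sec:binomial}. The construction and its
mean determinant are in \S\ref{sec:construction}. In \S\ref{sec:bounds},
Theorem~\ref{thm:step} compares $D(m+1)$ with $D(m)$, and
Theorem~\ref{thm:main} is the main result~\eqref{eq:main}. Two corollaries then
recover the finer bounds of~\cite{BOS}, including~\eqref{eq:asymptotic}. Some
numerical comparisons are made in \S\ref{sec:numerical}.

\section{Notation}\label{sec:notation}

We write $\Had$ for the set of Hadamard orders, so $\Rbar(h)=1$ for $h\in\Had$.
From here on, $h$ is not assumed to be maximal unless we say so.
A \emph{random sign} takes the values $+1$ and $-1$ with probability $1/2$ each.
We put $\sgn(x) = 1$ for $x \ge 0$ and $\sgn(x) = -1$ for $x<0$. For $m \ge 1$,
define
\[
p_m := \frac{1}{4^k}\binom{2k}{k}, \;\text{ where }\; k = \lfloor m/2\rfloor,
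\qquad\text{and}\qquad \mu(m) := 1 + mp_m.
\]
For even $h$, this $\mu(h)$ agrees with the quantity of the same name
in~\cite{BOS}.

\section{Two binomial lemmas}\label{sec:binomial}

Both lemmas are classical. The first computes the influence of one voter in a
majority vote (see, for example,~\cite[Ch.~2]{ODonnell}), and the second is a
form of Wallis's inequality.

\begin{lemma}\label{lemma:majority}
If $X_1,\ldots,X_m$ are independent random signs and $1 \le i \le m$, then
\[
\E[X_i\,\sgn(X_1+\cdots+X_m)] = p_m.
\]
\end{lemma}
\begin{proof}
Let $T$ be the sum of the $m-1$ signs other than $X_i$. Averaging over $X_i$
gives $\frac12(\sgn(T+1)-\sgn(T-1))$, which is $1$ if $T\in\{-1,0\}$ and $0$
otherwise. So the expectation is $\Prob[T=0] = 4^{-k}\binom{2k}{k}$ if $m=2k+1$,
and it is $\Prob[T=-1] = 2^{1-2k}\binom{2k-1}{k-1} = 4^{-k}\binom{2k}{k}$ if
$m=2k$.
\end{proof}

\begin{lemma}[Wallis]\label{lemma:Wallis}
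For all $m\ge1$,
\[
\left(\frac{2}{\pi(m+1)}\right)^{1/2} < p_m \le 1.
\]
\end{lemma}
\begin{proof}
With $k=\lfloor m/2\rfloor$ we have $p_m = \prod_{i=1}^k \frac{2i-1}{2i} \le 1$.
By Wallis's product,
\[
(m+1)p_m^2 \ge (2k+1)p_m^2 = \prod_{i=1}^{k}\left(1-\frac1{4i^2}\right)
 > \prod_{i=1}^{\infty}\left(1-\frac1{4i^2}\right) = \frac2\pi\,. \qedhere
\]
\end{proof}

\section{The probabilistic construction}\label{sec:construction}

\subsection{Details of the construction}

Let $A=(a_{ij})$ be any $\{\pm1\}$-matrix of order $m \ge 1$. Take a column vector
$b$ of $m$ independent random signs, and define the column vector $c$ by
\[
c_j := \sgn\Big(\sum_{i=1}^m a_{ij}b_i\Big), \qquad 1\le j\le m.
\]
The bordered matrix is
\[
\widetilde A := \begin{bmatrix} A & b\\ -c^T & 1\end{bmatrix},
\]
a $\{\pm1\}$-matrix of order $m+1$.

\subsection{The mean determinant}

\begin{lemma}\label{lemma:mean}
For every $\{\pm1\}$-matrix $A$ of order $m$,
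\[
\E[\det\widetilde A] = \mu(m)\det A.
\]
\end{lemma}
\begin{proof}
Fix $j$. The products $X_i := a_{ij}b_i$ $(1\le i\le m)$ are independent random
signs, with $b_i = a_{ij}X_i$ and $c_j = \sgn(X_1+\cdots+X_m)$. Thus
Lemma~\ref{lemma:majority} gives
\begin{equation}\label{eq:correlation}
\E[b_ic_j] = p_m\,a_{ij}.
\end{equation}
Let $A_{ij}$ be the cofactor of $a_{ij}$ in $A$ (with $A_{11}=1$ if $m=1$).
Expanding $\det\widetilde A$ along the last row and then the last column, we get
\begin{equation}\label{eq:expansion}
\det\widetilde A = \det A + \sum_{i,j} A_{ij}\,b_ic_j.
\end{equation}
Since $\sum_j a_{ij}A_{ij} = \det A$ for each of the $m$ values of $i$, taking
expectations gives
\[
\E[\det\widetilde A] = \det A + p_m\sum_{i,j}a_{ij}A_{ij} = (1+mp_m)\det A.
\qedhere
\]
\end{proof}

\begin{remark}
If $\det A>0$, the row that maximises \eqref{eq:expansion} for a given $b$ comes
from the signs of $A^{-1}b$. For a Hadamard matrix these are the signs of
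$A^Tb$, but in general they are not. By keeping $A^Tb$ we give up the best
row in exchange for the exact identity~\eqref{eq:correlation}.
\end{remark}

\section{Probabilistic lower bounds}\label{sec:bounds}

\begin{theorem}\label{thm:step}
For all $m\ge1$,
\[
\frac{D(m+1)}{D(m)} \ge \mu(m) > \left(\frac{2(m+1)}{\pi}\right)^{1/2}.
\]
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lemma:mean} to a matrix $A$ with $\det A = D(m)$. Some choice of
$b$ makes $\det\widetilde A$ at least as large as its mean, so
$D(m+1)\ge\mu(m)D(m)$. As $D(1)=1$, this also shows that every $D(m)$ is
positive. By Lemma~\ref{lemma:Wallis},
$\mu(m) = 1+mp_m \ge (m+1)p_m > \sqrt{2(m+1)/\pi}$.
\end{proof}

\begin{theorem}\label{thm:main}
If $h\in\Had$, $d\ge0$ and $n=h+d$, then
\[
\Rbar(n) \ge \left(\frac{2}{\pi e}\right)^{d/2},
\]
and equality holds only for $d=0$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:step} and the inequality $(1+1/m)^m<e$,
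\begin{equation}\label{eq:ratio}
\frac{\Rbar(m+1)}{\Rbar(m)}
 \ge \frac{\mu(m)}{(1+1/m)^{m/2}\sqrt{m+1}}
 > \frac{\mu(m)}{\sqrt{e(m+1)}}
 > \left(\frac{2}{\pi e}\right)^{1/2}.
\end{equation}
Multiply these inequalities for $h\le m<n$, and use $\Rbar(h)=1$.
\end{proof}

This completes the proof of \eqref{eq:main} for all $n$ and $d$. It contains
Theorems~1 and~6 of~\cite{BOS} and proves the conjecture made there. It also
removes the factor $1-d^2\sqrt{\pi/(2h)}$ from the bound of
\cite[Corollary~2]{BOS} and~\cite{BOS16}. We turn to the finer bounds
of~\cite{BOS}, which follow by keeping more of $\mu(m)$.

\begin{corollary}\label{cor:product}
Under the conditions of Theorem~$\ref{thm:main}$,
\[
D(n) \ge h^{h/2}\prod_{m=h}^{n-1}\mu(m) \ge h^{h/2}\mu(h)^d.
\]
\end{corollary}
\begin{proof}
The first inequality is Theorem~\ref{thm:step} applied $d$ times. For the
second, note that $p_{m+1}=p_m$ if $m$ is even, and $(m+1)p_{m+1}=mp_m$ if $m$ is
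odd. Hence $\mu$ is nondecreasing.
\end{proof}

\begin{remark}
Theorems~2--5 of~\cite{BOS} are phrased in terms of the random Schur complement
used there, which plays no part in our proof. The lower bounds on $D(n)$ that
they yield, like that of \cite[Lemma~17]{BOS}, have the form $h^{h/2}\mu(h)^d$
times a correction factor that is at most~$1$. Corollary~\ref{cor:product}
implies all of these bounds.
\end{remark}

\begin{corollary}\label{cor:asymptotic}
Under the conditions of Theorem~$\ref{thm:main}$,
\[
\Rbar(n) \ge \left(\frac{2}{\pi e}\right)^{d/2}
 \exp\left(d\sqrt{\frac{\pi}{2h}} - \frac{2d}{h} - \frac{d^2}{h^{3/2}}\right).
\]
In particular, \eqref{eq:asymptotic} holds when $h$ is maximal subject to
$h \le n$.
\end{corollary}
\begin{proof}
Put $\alpha := \sqrt{\pi/2}$, so $1<\alpha<2$. For $h\le m<n$, write $s := m+1$
and $y := \alpha/\sqrt s - 1/s$, so $0<y<\alpha/\sqrt s$. By
Lemma~\ref{lemma:Wallis},
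\[
\mu(m) > 1+\frac{s-1}{\alpha\sqrt s} = \frac{\sqrt s}{\alpha}\,(1+y).
\]
Thus \eqref{eq:ratio} gives $\Rbar(m+1)/\Rbar(m) > (2/(\pi e))^{1/2}(1+y)$. Since
$h<s\le h+d$, convexity of $x^{-1/2}$ gives
$s^{-1/2} \ge h^{-1/2} - d/(2h^{3/2})$. Therefore
\[
\ln(1+y) \ge y-\frac{y^2}{2}
 \ge \frac{\alpha}{\sqrt s}-\frac{1+\pi/4}{s}
 \ge \frac{\alpha}{\sqrt h}-\frac{d}{h^{3/2}}-\frac2h\,.
\]
Multiplying the $d$ ratios proves the stated inequality.

If $h$ is maximal then $d<h$, because $2h\in\Had$ by Sylvester's doubling
construction. In that case $d/h$ and $d^2/h^{3/2}$ are both at most
$d^{5/3}/h^{2/3}$, and \eqref{eq:asymptotic} follows.
\end{proof}

\begin{remark}
Brent, Osborn and Smith~\cite[\S1]{BOS} ask about finding matrices that attain
their bounds in deterministic polynomial time. If a Hadamard matrix of order
$h$ is given, the standard method of conditional expectations~\cite{AS} does
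this. Suppose that $b_1,\ldots,b_t$ have been fixed. The conditional mean of each
$b_ic_j$ is then a signed sum of $O(m)$ binomial coefficients divided by
$2^{m-t}$. By \eqref{eq:expansion}, the conditional mean of $\det\widetilde A$ can
be computed exactly in polynomial time, and we can choose $b_{t+1}$ so that it
does not decrease. After $m$ choices we have
$\det\widetilde A\ge\mu(m)\det A$. Starting from the Hadamard matrix (with
positive determinant) and repeating this $d$ times gives a matrix that
satisfies the bound of Corollary~\ref{cor:product}.
\end{remark}

\section{Numerical examples}\label{sec:numerical}

For $m=1,2,3,4$ the values of $\mu(m)$ are $2,\,2,\,5/2,\,5/2$, while the ratios
$D(m+1)/D(m)$ are $2,\,2,\,4,\,3$. So the first inequality of
Theorem~\ref{thm:step} is an equality for $m\le2$.

Table~\ref{tab:compare} treats the four examples of~\cite[\S9]{BOS}, using the
values $\mu(664)\approx21.55231$ and $\mu(996)\approx26.17449$. It lists the best
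bound tabulated there, and the product bound of Corollary~\ref{cor:product}
rounded down. A Hadamard matrix of order $668$ is now known~\cite{EKLO}, so the
rows with $h=664$ serve only to compare the two methods.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c||c|c|}
\hline
$n$ & $h$ & $d$ & Best bound in \cite{BOS} & Corollary~\ref{cor:product}\\
\hline
$668$ & $664$ & $4$ & $0.7990$ & $1.0057$\\
$671$ & $664$ & $7$ & $0.1667$ & $1.0173$\\
$998$ & $996$ & $2$ & $0.9985$ & $1.0009$\\
$999$ & $996$ & $3$ & $0.9910$ & $1.0019$\\
\hline
\end{tabular}
\caption{Lower bounds on $D(n)/(h^{h/2}\mu(h)^d)$.}\label{tab:compare}
\end{table}

\end{document}
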